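# Facets of the Multilinear Polytope of β-Acyclic Hypergraphs: A Complete Description up to Rank Four and Universality Beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

The multilinear polytope is the convex hull of the feasible points of a linearized binary polynomial optimization problem. Its facets are known when the underlying hypergraph is Berge-acyclic, γ-acyclic, or kite-free β-acyclic. For general β-acyclic hypergraphs a compact extended formulation exists, but Del Pia and Khajavirad left open the description in the original variables. We answer their question by locating the exact rank at which simple descriptions cease to exist. Up to rank four, we give a complete description by inequalities with at most sixteen terms. At rank five, facets can involve every edge and need exponentially large coefficients. Without a rank bound the problem is universal: the facets through one face can encode the vertices of any rational polytope. We also show that the largest facet coefficient on $n$ nodes is $2^{\Theta(n)}$ for every fixed rank $r\ge5$ and $2^{\Theta(n^2)}$ in general. In particular, the Chvátal rank of the standard linearization is unbounded on β-acyclic hypergraphs.

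## 1 Introduction

Binary polynomial optimization asks for the maximum of a polynomial over $\{0,1\}^V$. The usual polyhedral approach introduces one variable per monomial and studies the convex hull of the resulting binary points. This *multilinear polytope* [5] depends only on the hypergraph whose edges are the monomials, and it generalizes the Boolean quadric polytope [17]. Its valid inequalities have been used successfully as cutting planes in global solvers [10].

Much of the theory follows the hierarchy of acyclic hypergraphs. The standard linearization describes the polytope exactly in the Berge-acyclic case [2, 6]. Adding *flower inequalities* covers exactly the γ-acyclic case [6]. Adding *running intersection inequalities* covers the β-acyclic hypergraphs that are *kite-free* [7], a class that contains all β-acyclic hypergraphs of rank at most three. These inequalities are Chvátal–Gomory cuts for the standard linearization [11], as are the recent spanning-tree inequalities [13]. At the top of the hierarchy, optimization over α-acyclic hypergraphs is NP-hard [12].

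The remaining class is that of β-acyclic hypergraphs. Here optimization takes strongly polynomial time [12], and Del Pia and Khajavirad [8] gave a polynomial-size extended formulation with coefficients $0,\pm1$. They also found facets with many nonzero coefficients, at rank eight. They list an explicit description in the original variables as an open question, while doubting that it would be practical [9, Section 4].

In this paper we determine when such a description exists. Since "explicit" has no formal definition, we prove three precise statements.

1. Up to rank four, a finite list of inequality patterns describes the polytope (Theorem 1).
2. From rank five on, no family with bounded support or subexponential coefficients can describe it (Theorem 2).
3. A list of the facets for all β-acyclic hypergraphs would contain a list of the vertices of every rational polytope (Theorem 3).

| Rank | Facets in the original variables | Where |
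|---|---|---|
| $\le3$ | Running intersection inequalities suffice | [7] |
| $\le4$ | Complete description, at most 16 terms per inequality | Theorem 1 |
| Fixed, $\ge5$ | Dense facets, largest coefficient $2^{\Theta(n)}$ | Theorems 2, 5 |
| Fixed, $\ge8$ | Every positive integer vector occurs among the coefficients | Theorem 4 |
| Unbounded | Every rational polytope occurs, largest coefficient $2^{\Theta(n^2)}$ | Theorems 3, 5 |

*Figure 1: Summary of results for β-acyclic hypergraphs on $n$ nodes.*

We proceed in three steps. First, we show that up to rank four the auxiliary variables of the extended formulation can be filled in greedily, each at its largest lower bound (Section 3). Then we show that at higher rank, eliminating these variables imposes linear equations of our choice on the multipliers of simple valid inequalities (Section 4). The resulting universality theorem is in the spirit of those for traveling salesman polytopes [1] and three-way transportation polytopes [4]. Finally, we derive tight bounds on coefficient growth (Section 5).

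## 2 Preliminaries

**The multilinear polytope.** Let $G=(V,E)$ be a hypergraph on $n$ nodes whose edges have at least two nodes. Its *rank* is the largest size of an edge. We write $uvw$ for $\{u,v,w\}$, and we put $x_S=\prod_{v\in S}x_v$. A set is *present* if it is empty, a single node, or an edge. The multilinear polytope is
$$
\mathrm{MP}(G)=\operatorname{conv}\{(x_S)_{S\in V\cup E}: x\in\{0,1\}^V\}.
$$
Its coordinates are denoted $z_S$, and $z_\emptyset=1$. The *standard linearization* consists of $0\le z\le1$, the inequalities $z_e\le z_v$ for $v\in e$, and the inequalities $\sum_{v\in e}z_v-|e|+1\le z_e$.

**Valid inequalities.** An inequality $\sum_S c_Sz_S\ge0$, summed over present sets, is valid exactly when the polynomial $\sum_S c_Sx_S$ is nonnegative on $\{0,1\}^V$. Let $K(G)$ be the cone of these polynomials. Distinct multilinear monomials are linearly independent, so $\mathrm{MP}(G)$ is full-dimensional. Hence the extreme rays of $K(G)$ are the facet inequalities.

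For $X\subseteq\{0,1\}^V$, let $K_X(G)$ consist of the members of $K(G)$ that vanish on $X$. This is a face of $K(G)$. Its extreme rays are the facets that contain all the vertices indexed by $X$.

Scale each facet inequality to have coprime integer coefficients. We denote by $\Delta(G)$ the largest absolute value of a coefficient of a variable in these inequalities.

**β-acyclicity.** We use the following characterization [14]. The hypergraph $G$ is β-acyclic if and only if its nodes have an order $v_1,\dots,v_n$ such that, for every $i$, the sets $e\cap\{v_i,\dots,v_n\}$ with $v_i\in e\in E$ form a chain under inclusion. An *interval hypergraph* is one whose edges are intervals in some order of the nodes. That order shows that it is β-acyclic.

**The extended formulation.** Fix an order as above. Let $\mathcal F$ consist of the present sets and all sets $e\cap\{v_i,\dots,v_n\}$ with $e\in E$. Members of $\mathcal F$ that are not present are *hidden*. The members with a given first node $v$ form a chain that starts at $\{v\}$.

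For nonempty $S\in\mathcal F$ with first node $v$, let $\tau(S)=S\setminus v$. If $|S|\ge2$, let $\pi(S)$ be the predecessor of $S$ in its chain, and let
$$
\mu(S)=\tau(S)\cap\pi(S)=\pi(S)\setminus v .
$$
All these sets belong to $\mathcal F$, and $S=\tau(S)\cup\pi(S)$.

**Lemma 1** (Del Pia and Khajavirad [8], restated). *A vector $z$ belongs to $\mathrm{MP}(G)$ if and only if it extends to a vector $y\in\mathbb R^{\mathcal F}$ with $y_\emptyset=1$ such that*
$$
0\le y_S\le y_{\tau(S)}\quad(S\ne\emptyset),\qquad\qquad y_S\le y_{\pi(S)}\quad(|S|\ge2),\tag{E1}
$$
$$
y_S\ge y_{\tau(S)}+y_{\pi(S)}-y_{\mu(S)}\quad(|S|\ge2).\tag{E2}
$$

We include a short proof in Appendix A. It builds a distribution by repeatedly splitting probability mass, which is the scaled-extension technique used for correlation plans in [15, 16].

## 3 A Fill-In Description for Rank at Most Four

By Lemma 1, describing $\mathrm{MP}(G)$ amounts to deciding when the hidden entries of $y$ can be filled in. Three small examples show why a greedy choice works at rank four and fails at rank five.

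**First example.** Let the edges be $uvc$ and $uvw$, with $uv$ hidden. The value $y_{uv}$ must be at least each of $z_{uvc}$, $z_{uvw}$ and $z_u+z_v-1$. It must also satisfy $y_{uv}+z_w-1\le z_{uvw}$. Substituting the first lower bound gives the flower inequality $z_{uvc}+z_w-1\le z_{uvw}$.

**Second example.** Now add the edges $uvd$ and $uvcd$. They give the new lower bound $y_{uv}\ge z_{uvc}+z_{uvd}-z_{uvcd}$. The same substitution yields
$$
(z_{uvc}+z_{uvd}-z_{uvcd})+z_w-1\le z_{uvw}.\tag{1}
$$
Each lower bound still concerns a single hidden set, so we may take the largest one.

**Third example.** Consider the edges $haw$, $hwu$, $hub$ and $hawub$. Every binary point satisfies
$$
x_{hw}+x_{hu}\ge x_{haw}+x_{hwu}+x_{hub}-x_{hawub}.
$$
If $hw$ and $hu$ are both hidden, this bounds only their sum. Neither has a best value that can be chosen on its own. Section 4 exploits this coupling.

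### 3.1 Estimates and Lower Forms

**Definition 1.** An *estimate* of a nonempty set $P\subseteq V$ is an expression of one of two types:

- (a) $z_f$, where $f$ is present and $f\supseteq P$;
- (b) $z_a+z_b-z_e$, where $e=uvcd$ is an edge with four nodes, $a\supseteq uvc$ and $b\supseteq uvd$ are edges, and $P\subseteq uv$.

**Definition 2.** The *lower forms* of a nonempty set $S\subseteq V$ are defined recursively. Every estimate of $S$ is a lower form of $S$. If $w\in S$ and $t$ is a lower form of the nonempty set $S\setminus w$, then the following are lower forms of $S$:

- $t+(z_w-1)$;
- $t+(t'-z_u)$, where $u\in S\setminus w$ and $t'$ is an estimate of $uw$.

We call the two parenthesized expressions *increments for $w$*.

### 3.2 The Description

**Theorem 1.** *Let $G$ be β-acyclic of rank at most four. Then $\mathrm{MP}(G)$ is described by $0\le z\le1$ and the inequalities*
$$
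t(z)\le z_S\qquad\text{for all } S\in V\cup E\text{ and all lower forms } t\text{ of }S.\tag{2}
$$

The proof is in Appendix A. A lower form here consists of one estimate and at most three increments. So each inequality has at most $3+3\cdot4+1=16$ variable terms, and the inequalities follow finitely many patterns.

**Remark 1.** Estimates of type (b) are needed. In the second example, take
$$
z_u=z_v=z_c=z_d=\tfrac12,\quad z_w=1,\quad z_{uvc}=z_{uvd}=z_{uvw}=\tfrac14,\quad z_{uvcd}=0 .
$$
This point violates (1), but it satisfies every inequality (2) that uses only type (a). For $S\subseteq uvcd$, compare it with the distribution in which $x_u=x_v$ and $x_c=1-x_d$ are independent fair bits. For $S\subseteq uvw$, compare it with independent fair bits $x_u,x_v$ and $x_w=1$. In each case the distribution matches $z_S$ and the node values, and each type (a) estimate of a set $P\subseteq S$ is at most $\Pr[x_P=1]$.

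## 4 From Linear Systems to Facets

We now turn the coupling of the third example into a general construction. Let $F_1,\dots,F_N$ be forests with node sets $U_1,\dots,U_N\subseteq U$, each of size at least three. We call them a *forest system* if the following conditions hold.

- (F1) The two ends of an edge of $F_k$ lie together in no other $U_j$.
- (F2) Each $U_k$ contains two nodes that are nonadjacent in $F_k$ and lie together in no other $U_j$.

The *hypergraph of the system* has node set $U\cup\{h\}$, where $h$ is new. Its edges are the sets $U_k\cup\{h\}$, and the sets $sth$ for all forest edges $st$. No pair $sh$ is an edge.

Let $d_k(s)$ be the degree of $s$ in $F_k$, and let $\kappa_k$ be the number of components of $F_k$. Define
$$
\gamma_k=x_{U_k}-\sum_{st\in F_k}x_sx_t+\sum_{s\in U_k}(d_k(s)-1)x_s+\kappa_k-1 .
$$
The inequality $\gamma_k\ge0$ is a form of Hunter's bound [18] and is of running intersection type [7].

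The *balance matrix* $B$ has entries $B_{sk}=d_k(s)-1$ for $s\in U_k$, and $B_{sk}=0$ otherwise. Let $X$ consist of all points with $x_h=0$, together with the points whose set of zero coordinates is empty, a single node, or a forest edge.

**Lemma 2.** *For the hypergraph $G$ of a forest system,*
$$
K_X(G)=\Big\{x_h\sum_k\lambda_k\gamma_k:\ \lambda\ge0,\ B\lambda=0\Big\}.
$$
*In this representation, $\lambda_k$ is the coefficient of the edge $U_k\cup\{h\}$.*

So we can prescribe facets by choosing degrees in forests. Forests with four nodes already suffice to double a multiplier repeatedly. All proofs for this section are in Appendix B.

**Theorem 2.** *For every $k\ge1$ there is a β-acyclic hypergraph $G_k$ of rank five, with $7k+3$ nodes and $8k+2$ edges, that has the following facet. Every edge has a nonzero coefficient in it, and two of these coefficients have ratio $2^k$.*

Larger forests encode arbitrary linear systems.

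**Theorem 3.** *Given an integer matrix $A$ with $N$ columns, one can construct in polynomial time a β-acyclic hypergraph $G$, edges $f_1,\dots,f_N$, and a description of a set $X\subseteq\{0,1\}^V$ with the following property. Reading off the coefficients of $z_{f_1},\dots,z_{f_N}$ is a linear bijection*
$$
K_X(G)\longrightarrow\{\xi\in\mathbb R^N:\ \xi\ge0,\ A\xi=0\}.
$$

For a nonempty rational polytope $Q=\{\xi\ge0:A\xi=b\}$, apply the theorem to the matrix $[A\mid{-b}]$. The facets through the face determined by $X$ then correspond one-to-one to the vertices of $Q$. After normalizing one coefficient to 1, the coordinates of each vertex appear as coefficients of its facet.

A single vector can be encoded at bounded rank.

**Theorem 4.** *Let $a_1,\dots,a_m$ be positive integers with $L$ binary digits in total. There is a β-acyclic hypergraph of rank at most eight, with $O(L)$ nodes, that has a facet whose coefficients on $m+1$ of the edges are proportional to $(1,a_1,\dots,a_m)$.*

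## 5 Coefficient Growth and Chvátal Rank

Theorem 2 is tight up to the constant in the exponent. Without a rank bound, faster growth is possible. The proofs are in Appendix C.

**Theorem 5.** *Every β-acyclic hypergraph of rank $r$ on $n$ nodes satisfies $\Delta(G)\le(m+1)2^m$, where $m=(r-1)n$. For every $k\ge1$ there is an interval hypergraph on $14k+8$ nodes with $\Delta(G)\ge2^{k^2}$.*

Adding isolated nodes preserves facet inequalities. So the maximum of $\Delta(G)$ over β-acyclic hypergraphs on $n$ nodes of rank at most $r$ is
$$
O(1)\ \text{ for } r\le4,\qquad 2^{\Theta(n)}\ \text{ for fixed } r\ge5,\qquad 2^{\Theta(n^2)}\ \text{ for } r=n .
$$

The *Chvátal rank* of a relaxation is the number of rounds of Chvátal–Gomory cuts needed to reach its integer hull. For kite-free β-acyclic hypergraphs, the standard linearization has Chvátal rank at most one [7, 11]. This does not extend to the whole class.

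**Corollary 1.** *The standard linearization can have Chvátal rank $\Omega(n/\log n)$ on β-acyclic hypergraphs of rank five, and $\Omega(n^2/\log n)$ on interval hypergraphs.*

## 6 Conclusions

We showed that the multilinear polytopes of β-acyclic hypergraphs of rank at most $r$ are described by finitely many inequality patterns exactly when $r\le4$. The argument combined (1) a greedy fill-in of the hidden variables, (2) a construction that turns linear systems into faces of the cone of valid inequalities, and (3) matching bounds on facet coefficients. We did not determine whether rank eight is optimal in Theorem 4. We also did not address the separate question in [8] of when the extended running intersection relaxation is exact.

## A The Fill-In Description

### A.1 Proof of Lemma 1

The vector $y_S=x_S$ satisfies (E1) and (E2) for every binary $x$. This proves necessity.

Conversely, suppose that $y$ satisfies the system. We construct a random binary vector with $\mathbb E[x_S]=y_S$ for all $S\in\mathcal F$, assigning the nodes in reverse order. Suppose that all nodes after $v$ have been assigned and that the identity holds for the members of $\mathcal F$ on those nodes.

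Let $\{v\}=S_0\subset\dots\subset S_k$ be the chain of $v$, and put $P_j=S_j\setminus v$. The events
$$
\Omega_j=\{x_{P_j}=1,\ x_{P_{j+1}}=0\}\quad(j<k),\qquad \Omega_k=\{x_{P_k}=1\}
$$
partition the sample space. Their probabilities are $y_{P_j}-y_{P_{j+1}}$ and $y_{P_k}$. By (E1) and (E2),
$$
0\le y_{S_j}-y_{S_{j+1}}\le y_{P_j}-y_{P_{j+1}}\quad(j<k),\qquad 0\le y_{S_k}\le y_{P_k}.
$$
We may therefore split each event and set $x_v=1$ on a part of probability $y_{S_j}-y_{S_{j+1}}$ for $j<k$, and $y_{S_k}$ for $j=k$. Set $x_v=0$ elsewhere. Summing over $\Omega_j,\dots,\Omega_k$ gives $\mathbb E[x_{S_j}]=y_{S_j}$. ∎

### A.2 Proof of Theorem 1

**Validity.** At a binary point, every estimate of $P$ is at most $x_P$. This is clear for type (a). For type (b),
$$
x_a+x_b-x_e\le x_{uv}(x_c+x_d-x_cx_d)\le x_{uv}\le x_P .
$$
Next, $x_{S\setminus w}+x_w-1\le x_S$. For $u\in S\setminus w$ we also have $x_{S\setminus w}+x_{uw}-x_u\le x_S$, as one checks separately for $x_u=0$ and $x_u=1$. By induction, every lower form of $S$ is at most $x_S$.

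**Filling in.** Let $z$ satisfy (2) and $0\le z\le1$. From now on, estimates and lower forms are evaluated at $z$. Since the rank is at most four, hidden sets have size two or three.

Set $y_S=z_S$ on present sets, and write
$$
\ell_S=y_{\tau(S)}+y_{\pi(S)}-y_{\mu(S)}\qquad(|S|\ge2).
$$
In order of increasing size, define $y_S$ on each hidden set as the maximum of $\ell_S$ and all estimates of $S$. We make three observations.

- **(O1)** *Every estimate of a nonempty $S\in\mathcal F$ is at most $y_S$.* For hidden sets this holds by definition. For present sets it is an instance of (2).

- **(O2)** *If $Q\in\mathcal F$, $|Q|\le2$ and $w\in Q$, then $y_Q-y_{Q\setminus w}$ is an increment for $w$.* If $Q=\{w\}$, the difference is $z_w-1$. If $Q=uw$, then $y_Q$ is either an estimate $t'$ of $Q$ or $z_u+z_w-1$. The difference is then $t'-z_u$ or $z_w-1$.

- **(O3)** *Let $S\in\mathcal F$. If $1\le|S|\le3$, then $y_S$ equals a lower form of $S$. If $|S|\ge2$ and $|\pi(S)|\le2$, then $\ell_S$ equals a lower form of $S$.* We prove both statements together by induction on $|S|$. For the second, $y_{\tau(S)}$ equals a lower form of $\tau(S)$. By (O2), $y_{\pi(S)}-y_{\mu(S)}$ is an increment for the first node of $S$, and $\mu(S)\subseteq\tau(S)$. For the first, $y_S$ is either an estimate of $S$ or $\ell_S$, and $|S|\le3$ implies $|\pi(S)|\le2$.

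**Verifying (E1).** For single nodes, (E1) says $0\le z_v\le1$. Every hidden set lies in an edge and so has a nonnegative estimate. Hence $y\ge0$.

We prove the upper bounds for $|S|\ge2$ by induction on $|S|$. If $y_S$ equals an estimate of $S$, that expression is also an estimate of $\tau(S)$ and of $\pi(S)$, so (O1) applies. This covers all present sets.

Otherwise $S$ is hidden and $y_S=\ell_S$. The sets $\tau(S)$ and $\pi(S)$ have size at most two, and $\mu(S)$ is a proper subset of each. By induction, the value of a smaller pair is at most the value of each of its nodes, and the value of a node is at most $y_\emptyset$. Thus $y_{\tau(S)}\le y_{\mu(S)}$ and $y_{\pi(S)}\le y_{\mu(S)}$. It follows that $\ell_S\le y_{\pi(S)}$ and $\ell_S\le y_{\tau(S)}$.

**Verifying (E2).** For hidden sets, (E2) holds by definition. For present sets with $|\pi(S)|\le2$, it follows from (O3) and (2).

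It remains to consider an edge $S$ with four nodes for which $\tau(S)$ and $\pi(S)$ are triples. Their intersection is the pair $C=\mu(S)$.

We first show that $C\in\{\tau(T),\pi(T)\}$ for each of the two triples $T$. Write $T=C\cup\{w\}$. If $w$ is the first node of $T$, then $C=\tau(T)$. Otherwise $C$ and $T$ belong to the same chain and have consecutive sizes, so $C=\pi(T)$.

Let $Q$ be the other member of $\{\tau(T),\pi(T)\}$. Then $w\in Q$, $|Q|\le2$, and $\mu(T)=Q\setminus w\subseteq C$. Therefore
$$
\ell_T=y_C+(y_Q-y_{Q\setminus w}).
$$
There are two cases.

- **First case:** $y_T=\ell_T$ for one of the triples $T=C\cup\{w\}$. The other triple is $S\setminus w$, so
$$
\ell_S=y_{S\setminus w}+(y_Q-y_{Q\setminus w}).
$$
By (O2) and (O3), this is a lower form of $S$. Hence $\ell_S\le z_S$.

- **Second case:** the values of both triples are estimates. Triples have only estimates of type (a), so these values are $z_a$ and $z_b$ for edges $a\supseteq\tau(S)$ and $b\supseteq\pi(S)$. Then $z_a+z_b-z_S$ is an estimate of $C$ of type (b). By (O1) it is at most $y_C$, which says $\ell_S\le z_S$.

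Lemma 1 now gives $z\in\mathrm{MP}(G)$. ∎

## B Encoding Linear Systems

### B.1 Proof of Lemma 2

For a binary point, let $T$ be the set of nodes of $U_k$ at which it is zero. Let $e(T)$ be the number of edges of $F_k$ inside $T$. Expand $\gamma_k$ in the variables $1-x_s$, leaving the term $x_{U_k}$ as it is. Since $F_k$ has $|U_k|-\kappa_k$ edges, we obtain
$$
\gamma_k=x_{U_k}-1+|T|-e(T).
$$
Thus $\gamma_k=0$ if $T$ is empty. Otherwise $\gamma_k$ is the number of components of $F_k[T]$ minus one. In particular, $\gamma_k\ge0$. By (F1), every polynomial $x_h\gamma_k$ vanishes on $X$.

($\supseteq$) Let $\lambda\ge0$ and $B\lambda=0$. The polynomial $x_h\sum_k\lambda_k\gamma_k$ is nonnegative and vanishes on $X$. Its only possible monomials that are not present are the $x_hx_s$, whose coefficients are $(B\lambda)_s=0$. So it belongs to $K_X(G)$.

($\subseteq$) Let $g\in K_X(G)$. It vanishes whenever $x_h=0$, so $g=x_hp$ for a polynomial $p$ on $U$. The monomials of $p$ can only be $1$, the $x_{U_k}$, and the $x_sx_t$ for forest edges $st$. The sets $U_k$ are distinct by (F2), and they have size at least three.

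Let $\lambda_k$ be the coefficient of $x_{U_k}$ in $p$, and put $p'=p-\sum_k\lambda_k\gamma_k$. Then $p'$ has degree at most two, and its quadratic monomials are forest edges. It vanishes at the points whose zero set is empty, a single node, or a forest edge. Write $p'$ in the variables $1-x_s$. These three kinds of points show, in turn, that its constant, linear and quadratic coefficients vanish. Hence $p=\sum_k\lambda_k\gamma_k$.

Since $p$ has no linear terms, $B\lambda=0$. At the point whose zero set is the pair given by (F2) for $F_k$, the value of $p$ is $\lambda_k$. Hence $\lambda_k\ge0$. ∎

### B.2 Two Useful Lemmas

**Lemma 3.** *Suppose that the nodes of a forest system are partitioned into* pendant *nodes and linearly ordered* core *nodes, such that*

- *each pendant node lies in exactly one forest and has degree one there;*
- *the core nodes of each $U_k$ are consecutive, and so are the core nodes of each forest edge.*

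*Then the hypergraph of the system is β-acyclic.*

*Proof.* List the pendant nodes first, then the core nodes in their order, and finally $h$. A pendant node lies in exactly two edges, and one contains the other. For a core node $s$, the part of any edge through $s$ that remains from $s$ onward consists of $h$ and an interval starting at $s$. These sets form a chain. The condition for $h$ is trivial. ∎

**Lemma 4.** *Let $M$ be an integer matrix with entries at least $-1$. For each column $k$, let $I_k$ be a set of at least two consecutive rows. Suppose that $I_k$ contains all nonzero entries of column $k$ and at least one nonnegative entry. Then there is a forest system with a β-acyclic hypergraph such that*
$$
|U_k|=\sum_{s\in I_k}(M_{sk}+2),
$$
*and whose balance matrix is $M$ with zero rows added.*

*Proof.* Take the rows of $M$ as core nodes. The forest $F_k$ consists of $I_k$, with $M_{sk}+1$ new pendant nodes attached to each $s\in I_k$. This gives the stated sizes and balance matrix.

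Every forest edge contains a pendant node, so (F1) holds. By assumption, $F_k$ has a pendant node and a core node not adjacent to it. This gives (F2) and $|U_k|\ge3$. Lemma 3 gives β-acyclicity. ∎

### B.3 Proof of Theorem 2

Take core nodes $u_1,v_1,w_1,\dots,u_k,v_k,w_k$, in this order. Take pendant nodes $p_i,q_i$ for $1\le i\le k$, and $a_i,b_i$ for $0\le i\le k$. We use the following forests.

| Multiplier | Forest | Nonzero entries of $B$ |
|---|---|---|
| $\alpha_i$, $1\le i\le k$ | path $p_i,v_i,q_i$ and isolated node $u_i$ | $+1$ at $v_i$, $-1$ at $u_i$ |
| $\beta_i$, $1\le i\le k$ | isolated nodes $u_i,v_i,w_i$ | $-1$ at $u_i,v_i,w_i$ |
| $\delta_i$, $1\le i<k$ | path $a_i,w_i,u_{i+1},b_i$ | $+1$ at $w_i,u_{i+1}$ |
| $\delta_0$ | path $a_0,u_1,b_0$ | $+1$ at $u_1$ |
| $\delta_k$ | path $a_k,w_k,b_k$ | $+1$ at $w_k$ |

The only forest edges without a pendant node are the $w_iu_{i+1}$, and each of these pairs lies in a single forest. So (F1) holds. The pairs $p_iq_i$, $u_iw_i$ and $a_ib_i$ give (F2).

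Lemma 3 shows that the hypergraph $G_k$ is β-acyclic. The largest forests have four nodes, so its rank is five. It has $7k+3$ nodes. There are $3k+1$ forests and $5k+1$ forest edges, so it has $8k+2$ edges.

The balance equations at $v_i$, $w_i$ and $u_i$ are
$$
\alpha_i=\beta_i,\qquad \delta_i=\beta_i,\qquad \delta_{i-1}=\alpha_i+\beta_i .
$$
Their nonnegative solutions form a single ray, spanned by the positive solution with $\delta_i=2^{k-i}$. By Lemma 2, this ray is a face of $K(G_k)$, so it defines a facet. Each edge has a coefficient equal to plus or minus the multiplier of its forest, and $\delta_0/\delta_k=2^k$. ∎

### B.4 Proof of Theorem 3

We first reduce to coefficients $0,\pm1$. Let $L$ bound the binary length of the entries of $A$. For each variable $\xi_k=\xi_{k,0}$, introduce variables and equations
$$
\eta_{k,j}=\xi_{k,j},\qquad \xi_{k,j+1}=\xi_{k,j}+\eta_{k,j}\qquad(0\le j<L).
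$$
They force $\xi_{k,j}=\eta_{k,j}=2^j\xi_k$ whenever these variables are defined. Replace each term $A_{sk}\xi_k$ by the signed sum of the $\xi_{k,j}$ given by the binary digits of $|A_{sk}|$.

The new system has polynomial size and a matrix $M$ with entries $0,\pm1$. Projection onto the original variables is a linear bijection between the two cones of nonnegative solutions.

Append two zero rows to $M$, and apply Lemma 4 with every $I_k$ equal to the set of all rows. Let $f_k$ be the edge $U_k\cup\{h\}$ that corresponds to the variable $\xi_{k,0}$. Lemma 2 gives the statement. ∎

### B.5 Proof of Theorem 4

Concatenate the binary expansions of $a_1,\dots,a_m$, most significant digit first, to obtain $b_1,\dots,b_L$. Put $\rho_j=0$ if position $j$ starts a new number, and $\rho_j=2$ otherwise. On variables $\xi_j,\eta_j$ for $1\le j\le L$, consider the equations
$$
(X_j)\quad \rho_j\xi_{j-1}+b_j\eta_j-\xi_j=0\quad(1\le j\le L),\qquad\qquad (Y_j)\quad \eta_j-\eta_{j+1}=0\quad(1\le j<L).
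$$
The first term of $X_1$ is absent because $\rho_1=0$. The nonnegative solutions form a single ray. When all $\eta_j$ equal 1, the variable $\xi_j$ at the last digit of $a_i$ equals $a_i$.

Append zero rows $Y_L$ and $X_{L+1}$, and order the rows as $X_1,Y_1,X_2,Y_2,\dots$ Choose the row sets of Lemma 4 as follows.

- For $\xi_j$, take $X_j,Y_j,X_{j+1}$. The entries are $-1$, $0$, and at most $2$.
- For $\eta_j$ with $j>1$, take $Y_{j-1},X_j,Y_j$. The entries are $-1$, at most $1$, and at most $1$.
- For $\eta_1$, take $X_1,Y_1$. Both entries are $0$ or $1$.

Each row set contains a nonnegative entry, and each forest has at most seven nodes. So the hypergraph has rank at most eight and $O(L)$ nodes. By Lemma 2, the ray of solutions defines the required facet. ∎

## C Coefficient Growth

### C.1 Proof of Theorem 5: Upper Bound

Each chain in $\mathcal F$ has at most $r-1$ members of size at least two. So there are at most $m=(r-1)n$ hidden sets.

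List the inequalities (E1), (E2) and $1\ge0$ as $g_j\ge0$. Each has at most four nonzero coefficients, all equal to $\pm1$. Let $H$ be the matrix whose $j$-th column holds the coefficients of the hidden variables in $g_j$.

By Lemma 1 and Farkas' lemma, $K(G)$ is the image of the cone $\Lambda=\{\lambda\ge0:H\lambda=0\}$ under $\lambda\mapsto\sum_j\lambda_jg_j$. Every extreme ray of $K(G)$ is therefore the image of an extreme ray of $\Lambda$.

Such a ray is supported on a minimal dependent set of columns, which has at most $m+1$ elements. By Cramer's rule, it has an integer generator whose nonzero entries are, up to sign, minors of $H$ of order at most $m$. The columns of $H$ have Euclidean norm at most 2, so Hadamard's inequality bounds these minors by $2^m$. The image of the generator has integer coefficients of absolute value at most $(m+1)2^m$. ∎

### C.2 Proof of Theorem 5: Lower Bound

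**Inequalities as arrays.** Take nodes $l_p,\dots,l_1,r_1,\dots,r_q$, in this order. Put
$$
e_{ij}=\{l_1,\dots,l_i\}\cup\{r_1,\dots,r_j\}.
$$
For $D\subseteq[p]\times[q]$, the edges $e_{ij}$ with $(i,j)\in D$ form an interval hypergraph $G$.

For a binary point $x$, let $i(x)$ be the number of initial ones in $x_{l_1},\dots,x_{l_p}$. Define $j(x)$ similarly from the nodes $r_j$. Given $Z\subseteq[p]\times[q]$, let $X$ be the set of points with $i(x)=0$, $j(x)=0$, or $(i(x),j(x))\in Z$.

A member of $K_X(G)$ vanishes whenever $x_{l_1}x_{r_1}=0$. So it has no constant or node terms, and it has the form $\sum_{(i,j)\in D}c_{ij}x_{e_{ij}}$. Its value at $x$ is $\sigma_{i(x),j(x)}$, where
$$
\sigma_{ij}=\sum_{i'\le i,\ j'\le j}c_{i'j'} .
$$
Hence $K_X(G)$ is the cone of all $c$ supported on $D$ for which $\sigma\ge0$ and $\sigma$ vanishes on $Z$.

**Programs.** We specify $D$ and $Z$ one row at a time. Step $i$ lists some disjoint intervals of columns in $[q-1]$, and some *checked* columns. Each interval $[s,t]$ contributes $(i,s)$ and $(i,t+1)$ to $D$. Each checked column $j$ contributes $(i,j)$ to $Z$.

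We always check column $q$. We also require that any two consecutive intervals of step $i$ be separated by a column that is checked at step $i$ and, if $i>1$, at step $i-1$.

The row difference $\sigma_i-\sigma_{i-1}$ vanishes before the first interval of the step. It is constant on each interval and on each gap after an interval. The checks force it to vanish on these gaps. Thus step $i$ adds a real weight to each of its intervals, and the weight of $[s,t]$ is $c_{is}$. Conversely, any choice of weights gives a vector $c$ supported on $D$. So $K_X(G)$ is the cone of weights for which all rows are nonnegative and all checked entries are zero.

**A program with one solution ray.** Use $k+1$ *lanes* of six consecutive columns each, followed by column $q$. Thus $q=6k+7$. Within each lane, number the columns $1,\dots,6$.

The first step uses the interval $[1,2]$ in every lane. Let $\theta_t$ be its weight in lane $t$. We then perform the following six steps $k$ times, in all lanes simultaneously. Column 6 of every lane is checked throughout these first $6k+1$ steps.

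| Interval | Further checked columns | Columns $2,3,4,5$ afterwards, starting from $(b,0,0,0)$ |
|---|---|---|
| $[3,5]$ | | $(b,b,b,b)$ |
| $[2,3]$ | $2,3$ | $(0,0,b,b)$ |
| $[2,3]$ | | $(b,b,b,b)$ |
| $[3,4]$ | $3,4$ | $(b,0,0,b)$ |
| $[2,4]$ | | $(2b,b,b,b)$ |
| $[3,5]$ | $3,4,5$ | $(2b,0,0,0)$ |

In each pair of steps, the checks force the weights to be $b$ and $-b$. After $k$ repetitions, lane $t$ contains $(\theta_t,2^k\theta_t,0,0,0,0)$.

Finally, for $t=1,\dots,k$ in turn, perform two steps with one interval each. The first uses columns 3 to 6 of lane $t$. The second uses the interval from column 2 of lane $t$ to column 1 of lane $t+1$, and checks all its columns. These checks force the weights to be $2^k\theta_t$ and $-2^k\theta_t$, and they force $\theta_{t+1}=2^k\theta_t$.

All weights are now determined by $\theta_1$. All entries are nonnegative exactly when $\theta_1\ge0$. So $K_X(G)$ is a single ray, and it defines a facet. Two of its coefficients have ratio $\theta_{k+1}/\theta_1=2^{k^2}$. The program has $p=8k+1$ steps, so $G$ has $p+q=14k+8$ nodes. ∎

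### C.3 Proof of Corollary 1

We use a standard coefficient argument [3]. Consider a polytope $\{Az\le b\}$ in $d$ variables with integer data, where the entries of $A$ have absolute value at most $M$.

Its Chvátal closure is obtained by adding the cuts $(\lambda A)z\le\lfloor\lambda b\rfloor$ for which $\lambda A$ is integer, the entries of $\lambda$ lie in $[0,1)$, and at most $d$ of them are nonzero. Indeed, for any integer normal vector, take a basic optimal dual solution $\lambda$. The integer part of $\lambda$ contributes only a nonnegative combination of the original inequalities. The closure therefore has an integer description whose variable coefficients are at most $dM$ in absolute value.

The standard linearization has $M=1$ and $d=|V|+|E|$. Its $t$-th closure thus has an integer description with variable coefficients at most $d^t$. If this closure equals the full-dimensional polytope $\mathrm{MP}(G)$, the description contains a positive multiple of every facet inequality. Each facet contains an integer point, so the variable coefficients of its normalized inequality are themselves coprime. It follows that $\Delta(G)\le d^t$, that is,
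$$
t\ge\frac{\log\Delta(G)}{\log d}.
$$
For $G_k$ we have $d=15k+5$ and $\Delta(G_k)\ge2^k$. For the interval hypergraphs of Theorem 5 we have $d=O(k^2)$ and $\Delta(G)\ge2^{k^2}$. In both cases $n=\Theta(k)$, which gives the two bounds. ∎
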